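\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\var}{\mathsf{var}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\newtheorem*{Summary}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Problem}{Problem}[section]

\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Gc{\mathcal{G}}
\def\Mc{\mathcal{M}}
\def\Oc{\mathcal{O}}
\def\Tc{\mathcal{T}}
\def\Wc{\mathcal{W}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\ve{\mathbf{e}}
\def\vi{\mathbf{i}}
\def\vj{\mathbf{j}}
\def\vu{\mathbf{u}}
\def\eps{\varepsilon}

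\title[Finite Models of Matrix Identities]
{Finite Models of Matrix Identities Involving\\ Multiplication and Moore-Penrose Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for each $n\ge3$, no algorithm decides whether a finite algebra satisfies all
identities of complex $n\times n$-matrices involving multiplication and Moore-Penrose inversion.
The same holds if Hermitian conjugation is added, and over every field for which the inversion is
everywhere defined.
\end{abstract}

\maketitle

\section*{Background and motivation}

Every complex matrix $A$ has a \emph{Moore-Penrose inverse} $A^\dag$, the unique solution $X$ of
the equations
\[
AXA=A,\quad XAX=X,\quad (AX)^*=AX,\quad (XA)^*=XA,
\]
where ${}^*$ is Hermitian conjugation~\cite{P}. It is natural to ask which laws connect this
operation with multiplication. Some laws, such as $xx^\dag x=x$ or Cline's formula for the inverse
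of a product~\cite{Cline}, hold for matrices of all sizes. Others depend on the size: for example,
$n\times n$-matrices satisfy $x^n(x^n)^\dag=x^{n+1}(x^{n+1})^\dag$.

Auinger, Dolinka and Volkov~\cite{ADV} proved that four families of matrix identities have no
finite basis. Three of the families come from finite algebras: matrices over a finite field with
the usual or the symplectic transpose, and Boolean matrices with transpose. The fourth consists of
the identities of complex $2\times2$-matrices involving multiplication and Moore-Penrose inversion,
with or without Hermitian conjugation. Their criterion does not apply to larger complex matrices,
and they asked whether the conclusion persists for $n>2$ \cite[Problems~3.1 and~3.2]{ADV}. For
later work on transposition and related involutions, see \cite{ADPV,HLV}.

In the present paper we ask whether the identities in question can be \emph{tested} at all: given
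the operation tables of a finite algebra, can one find out if it satisfies all of them? A finite
basis would provide a test running in polynomial time. The absence of a finite basis, however, does
not exclude a test. The identities of a finite algebra can always be tested, see~\cite{BeSl},
although the task may be computationally hard, as Jackson and McKenzie~\cite{JM} and
Jackson~\cite{J1,J2} showed for certain semigroups. Undecidable membership problems are known for
some specially constructed classes of finite semigroups~\cite{ABR,AS}. We show that such a problem
arises already from complex $3\times3$-matrices.

\begin{Summary}
Let $n\ge3$, and let $K$ be any field with involution over which every $n\times n$-matrix has a
Moore-Penrose inverse, for instance, $\CC$, $\RR$ or $\QQ$. Let $\Sigma$ be the set of all
identities of $n\times n$-matrices over $K$ involving either
\begin{itemize}
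\item multiplication and Moore-Penrose inversion, or
\item multiplication, Moore-Penrose inversion and Hermitian conjugation.
\end{itemize}
Then no algorithm decides whether a given finite algebra satisfies $\Sigma$. For each $k$, this
remains true for finite algebras that are known to satisfy all identities from $\Sigma$ in at most
$k$ variables and all identities of rational $(n+1)\times(n+1)$-matrices in the same operations.
\end{Summary}

Thus the finite models of $\Sigma$ cannot be described by finitely many identities, which covers
both problems from~\cite{ADV}, nor by any sentence of first-order or second-order logic. For
$K=\CC$ the set $\Sigma$ itself is decidable, and it follows that the length of the identities
needed to reject an algebra is not bounded by any computable function of its size. We do not
know whether the theorem holds for $n=2$.

The proof converts a group presentation into a finite semigroup, and it uses several known ideas.
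Hiding the failure of an identity in the sandwich matrix of a Rees matrix semigroup is the
principle of \cite{V} and \cite[Subsection~2.1]{ADV}. Transition semigroups of automata serve as
instances of a membership problem in, for example,~\cite{J2}. The group theory combines
Mihailova's fibre product~\cite{Mih} with an HNN construction used by Slofstra~\cite{Slo}.
Lemma~\ref{rigid} rests on the 13 vectors of Yu and Oh~\cite{YO}, and the terms $W_\ell$ in
Subsection~\ref{violated} are a familiar non-commutative form of inclusion-exclusion.

Section~\ref{preliminaries} fixes terminology and proves some facts of linear algebra.
Section~\ref{tools} constructs the finite semigroups and gives one condition for them to violate
the matrix identities and one for them to satisfy these identities.
Section~\ref{applications} applies the two conditions.

\section{Preliminaries}\label{preliminaries}

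\subsection{Vocabulary of unary semigroups}

We follow \cite{BS} for equational logic. Our algebras are semigroups with two unary operations
${}^\dag$ and ${}^*$, and terms and identities are meant in this signature. A \emph{$\dag$-term} or
a \emph{$\dag$-identity} is one in which ${}^*$ does not occur. The variety generated by an algebra
$\Ac$ is denoted by $\var\Ac$. We occasionally allow the empty term; its value in matrices is the
identity matrix $I$.

A \emph{regular $*$-semigroup} is a semigroup with a unary operation satisfying
\[
(xy)^*=y^*x^*,\qquad (x^*)^*=x,\qquad xx^*x=x.
\]
In such a semigroup we always put $x^\dag=x^*$. Replacing ${}^\dag$ by ${}^*$ in a term $p$ and
applying the first two of these laws turns $p$ into a product of letters and starred letters. We
call this product the \emph{underlying word} of $p$.

\subsection{Matrices with Moore-Penrose inverse}

\textbf{From now on, $n\ge3$ is fixed.} Vectors are columns, and $\ve_1,\ve_2,\dots$ is the
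standard basis. Let $K$ be a field with an involution $a\mapsto\bar a$, possibly trivial, and put
$A^*=\bar A^T$. Call $K$ \emph{admissible} if $\va^*\va\ne0$ for every non-zero $\va\in K^n$. This
happens if and only if all matrices in $\mathrm{M}_n(K)$ have Moore-Penrose inverses
\cite[Subsection~3.1]{ADV}. We then write
\[
\Mc_n(K)=\langle\mathrm{M}_n(K),\cdot,{}^\dag,{}^*\rangle.
\]
Since $1+a^2+b^2=0$ is solvable in every finite prime field, an admissible field has
characteristic~$0$. Hence $\Mc_n(\QQ)$ is a subalgebra of $\Mc_n(K)$. Fields of rational functions
over $\QQ$ or $\RR$ are taken with the trivial involution; over them the inverse exists in all
sizes.

We use the following standard facts. The matrix $AA^\dag$ is the orthogonal projector onto the
column space $\im A$, and $\ker A^\dag=(\im A)^\perp$. If $D$ is an orthogonal projector, the
matrices $A=DAD$ of the same rank as $D$ form a group with identity element $D$, and ${}^\dag$ is
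the inversion in this group.

\begin{Lemma}\label{generic}
Every identity of $\Mc_m(\QQ)$ holds in $\Mc_m(\QQ(t_1,\dots,t_r))$, where $t_1,\dots,t_r$ are
indeterminates.
\end{Lemma}

\begin{proof}
Suppose that terms $p$ and $q$ take different values over $\QQ(t_1,\dots,t_r)$. Choose a point of
$\QQ^r$ at which the values of all their subterms are defined and the values of $p$ and $q$ still
differ. Evaluation at this point preserves products, transposes and the four equations defining
${}^\dag$. So $p=q$ fails in $\Mc_m(\QQ)$.
\end{proof}

\subsection{A property of orthogonal families of vectors}

Let $\Xi\subset\QQ^n$ be the set of all non-zero vectors with entries in $\{0,1,-1\}$.

\begin{Lemma}\label{rigid}
Let $K$ be admissible, let $S\in\mathrm{M}_n(K)$, and let $\vb_\xi\in K^n$, $\xi\in\Xi$, be
non-zero vectors. If $\vb_\xi\perp\vb_\eta$ and $S\vb_\xi\perp\vb_\eta$ whenever $\xi\perp\eta$,
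then $S$ is a scalar matrix.
\end{Lemma}

\begin{proof}
The vectors $\vb_i=\vb_{\ve_i}$ form an orthogonal basis of $K^n$, and $\vb_\xi$ lies in the span
of those $\vb_i$ for which the $i$th entry of $\xi$ is non-zero. If $\xi$ belongs to an orthogonal
basis of $\QQ^n$ contained in $\Xi$, then $\vb_\xi$ and $S\vb_\xi$ are orthogonal to the same $n-1$
independent vectors, so $\vb_\xi$ is an eigenvector of $S$. This applies to $\xi=\ve_i$ and to
$\xi=\ve_i\pm\ve_j$.

Let $\lambda_i$ be the eigenvalue of $\vb_i$, and suppose that $S$ is not scalar. As $n\ge3$, we
may renumber the coordinates so that $\lambda_1\ne\lambda_2$ and $\lambda_1\ne\lambda_3$. The
vectors $\vb_{\ve_1\pm\ve_2}$ are orthogonal eigenvectors in the span of $\vb_1,\vb_2$, so one of
them is proportional to $\vb_1$ and the other to $\vb_2$. The same holds with $3$ in place of $2$.
Choose $\delta,\eps\in\{\pm1\}$ with
\[
\vb_{\ve_1+\delta\ve_2}\parallel\vb_1,\quad \vb_{\ve_1-\delta\ve_2}\parallel\vb_2,\quad
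\vb_{\ve_1+\eps\ve_3}\parallel\vb_3,\quad \vb_{\ve_1-\eps\ve_3}\parallel\vb_1.
\]
The vector $\xi=\ve_1-\delta\ve_2-\eps\ve_3$ is orthogonal to $\ve_1+\delta\ve_2$ and
$\ve_1+\eps\ve_3$, whence $\vb_\xi\parallel\vb_2$. Similarly, $\vb_{\xi'}\parallel\vb_3$ for
$\xi'=\ve_1+\delta\ve_2+\eps\ve_3$. Now $\eta=\delta\ve_2-\eps\ve_3$ is orthogonal to $\xi$ and
$\xi'$. Thus $\vb_\eta$ is orthogonal to $\vb_2$ and $\vb_3$ and lies in their span, so
$\vb_\eta=0$, a contradiction.
\end{proof}

\subsection{A free group of rotations}\label{rotations}

Let $\LL=\RR(t_0,t_1,t_2)$, and let $\Oc\subset\LL$ be the local ring of the functions defined at
the origin. For a matrix $X$ over $\Oc$, we denote its value at the origin by $X(0)$. Put
\[
C=\begin{pmatrix}1&0\\0&1\\-t_1&-t_2\end{pmatrix}.
\]
A function $\varphi$ from a group to $\{\pm1\}$ is \emph{even} if $\varphi(1)=1$ and
$\varphi(g^{-1})=\varphi(g)$ for all $g$. It need not be a homomorphism.

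\begin{Lemma}\label{free}
Let $F$ be a free group of finite rank and $\varphi:F\to\{\pm1\}$ an even function. There are
homomorphisms $F\to\mathrm{SO}_3(\QQ(t_0))$, $g\mapsto Q_g$, and $\omega:\LL^\times\to\{\pm1\}$
such that $\omega$ is trivial on $\RR^\times$ and, for all $g\in F$, the matrix $Q_g$ has entries
in $\Oc$,
\[
Q_g(0)=I\quad\text{and}\quad\omega(\det C^TQ_gC)=\varphi(g).
\]
\end{Lemma}

\begin{proof}
The rotations through $\arccos\frac35$ about two coordinate axes generate a free group of
rank~$2$ \cite{Sw}. So we may assume that $F\subset\mathrm{SO}_3(\QQ)$. A free generator $g$ of $F$
is not a half-turn, and therefore $g=(I+N)(I-N)^{-1}$ for a rational skew-symmetric matrix $N$. Put
$Q_g=(I+t_0N)(I-t_0N)^{-1}$ and extend this to a homomorphism. Each $Q_g$ is defined for all real
$t_0$, and equals $I$ for $t_0=0$ and $g$ for $t_0=1$. In particular, $g\mapsto Q_g$ is injective.

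The cross product of the columns of $C$ is $\nu=(t_1,t_2,1)^T$. Rotations preserve cross products,
so the Cauchy-Binet formula gives $\det C^TQ_gC=\nu^TQ_g\nu$. Denote this polynomial by $q_g$. The
matrix $Q_g+Q_g^T$ is non-singular, as its value at the origin is $2I$. Hence $q_g$ is an
irreducible quadratic polynomial in $\RR(t_0)[t_1,t_2]$.

Suppose that $q_g$ and $q_h$ are associates. Then $Q_g+Q_g^T$ and $Q_h+Q_h^T$ are proportional
over $\QQ(t_0)$. Embed this field in $\RR$. For a real rotation $Q\ne I$ through the angle
$\alpha$, the matrix $Q+Q^T$ has the simple eigenvalue $2$, whose eigenspace is the axis, and the
double eigenvalue $2\cos\alpha$; for $Q=I$ it is scalar. It follows that $h=g^{\pm1}$. By unique
factorization, we can define $\omega$ to be $\varphi(g)$ on $q_g$, and $1$ on $\RR(t_0)^\times$ and
on the irreducible polynomials not associated with any $q_g$.
\end{proof}

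\section{Tools}\label{tools}

\subsection{The finite semigroup of a signed presentation}

A \emph{signed presentation} $\Pi=(Y,R,H,\chi)$ consists of a finite group presentation
$\langle Y\mid R\rangle$, a subset $H\subseteq Y$, and a homomorphism $\chi$ from the free group
$F(H)$ to $\{\pm1\}$. We require that each relator be a non-empty product of distinct letters of
$Y$, without inverses, and that each letter of $Y$ occur in some relator. We say that
\begin{itemize}
\item $\Pi$ is \emph{inconsistent} if some $w\in F(H)$ with $\chi(w)=-1$ equals $1$ in the group
$\langle Y\mid R\rangle$;
\item $\Pi$ \emph{splits} if there are homomorphisms $\pi_1,\pi_2$ from $\langle Y\mid R\rangle$ to
a free group $F$ of finite rank and an even function $\varphi:F\to\{\pm1\}$ with
\begin{equation}\label{split}
\chi(h)=\varphi(\pi_1(h))\,\varphi(\pi_2(h))\quad\text{for all }h\in F(H).
\end{equation}
\end{itemize}
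We shall construct a finite regular $*$-semigroup $\Ac(\Pi)$ that violates an identity of
$n\times n$-matrices in the first case and satisfies all of them in the second.

\smallskip
\emph{Tests.} For each ordered pair $(\xi,\eta)$ of orthogonal vectors in $\Xi$, fix an orthogonal
basis $\xi_1=\xi$, $\xi_2=\eta$, $\xi_3,\dots,\xi_n$ of $\QQ^n$. Using a new letter $x_\zeta$ for
each vector $\zeta$, form the terms
\begin{equation}\label{test1}
x_{\xi_1}^\dag\,r\,x_{\xi_2}\cdots x_{\xi_{n-1}},\qquad\text{where $r\in R$ or $r$ is empty.}
\end{equation}
With the standard basis $\xi_i=\ve_i$, form also the terms
\begin{equation}\label{test2}
r\,x_{\xi_1}x_{\xi_2}\cdots x_{\xi_{n-1}},\qquad\text{where }r\in R.
\end{equation}
All these terms are called \emph{tests}. Each test comes with its basis $\xi_1,\dots,\xi_n$, and no
letter occurs in it twice. A \emph{marked test} $\gamma$ is a test in which one of the $n-1$
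letters $x_{\xi_j}$ is distinguished. We denote by $t_\gamma$ the whole test, by $t_\gamma^0$ its
(possibly empty) prefix before the marked factor, and by $t_\gamma^1$ its prefix ending with that
factor.

\begin{Lemma}\label{tests}
Let the letters be evaluated in $\Mc_n(K)$, where $K$ is admissible. Suppose that, for every marked
test $\gamma$, the value of $t_\gamma$ is non-zero and the value of $t_\gamma^1$ has smaller rank
than that of $t_\gamma^0$. Then the letters of $Y$ have invertible values, and the relators have
scalar values.
\end{Lemma}

\begin{proof}
Along the prefixes of a test, the rank starts at $n$, drops at each of the $n-1$ letters $x_\zeta$
and stays positive. So each of these drops equals $1$, and there are no other drops. By
\eqref{test2}, the relators, and hence the letters of $Y$, have invertible values. Each $\xi\in\Xi$
is orthogonal to some vector in $\Xi$, so \eqref{test1} shows that the value $X_\xi$ of $x_\xi$ has
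rank $n-1$. Let $\vb_\xi$ span $\ker X_\xi^\dag=(\im X_\xi)^\perp$.

Let $S$ be either $I$ or the value of a relator, and let $\xi\perp\eta$. The matrix
$X_\xi^\dag SX_\eta$ has rank $n-2$, whence $\vb_\xi\in\im(SX_\eta)$, that is,
$S^{-1}\vb_\xi\perp\vb_\eta$. By Lemma~\ref{rigid}, $S^{-1}$ is scalar.
\end{proof}

\emph{Weights.} Let $\Lambda=\{0,\pm1,\pm2\}$. Put $\theta(-2)=-1$ and $\theta(l)=1$ for all other
integers $l$. Let $\Tc$ be the disjoint union of the multiplicative monoid $\{0,\pm1\}$ and the set
$\Lambda\times\{\pm1\}\times\Lambda$, with the rules
\begin{gather*}
(\lambda,\eps,\mu)(\lambda',\eps',\mu')=(\lambda,\,\eps\,\theta(\mu\lambda')\,\eps',\,\mu'),\qquad
(\lambda,\eps,\mu)^*=(\mu,\eps,\lambda),\\
a(\lambda,\eps,\mu)=(a\lambda,\eps,\mu),\qquad(\lambda,\eps,\mu)a=(\lambda,\eps,\mu a),\qquad
a^*=a
\end{gather*}
for $a\in\{0,\pm1\}$. The triples form a Rees matrix semigroup, and the whole multiplication is
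associative because $(\mu a)\lambda'=\mu(a\lambda')$. Since $\theta(\lambda^2)=1$, the monoid $\Tc$
is a regular $*$-semigroup. Note that $0$ is not a zero element of $\Tc$.

\smallskip
\emph{The graph.} We build a directed graph in which each edge has a letter as its label and an
element of $\Tc$ as its weight. Its vertices are divided into the following \emph{blocks}.
\begin{itemize}
\item A vertex $o$, with loops labelled $u_1$ and $u_2$ of weights $(1,1,1)$ and $(2,1,2)$.
\item A vertex $o'$, with a loop labelled $h$ of weight $\chi(h)$ for each $h\in H$.
\item For each marked test $\gamma$, a separate path that spells $t_\gamma$. A factor
$x_{\xi_1}^\dag$ is represented by an edge labelled $x_{\xi_1}$ and directed backwards. The marked
edge has weight $0$, and the other edges have weight $1$.
\end{itemize}
The blocks are joined by edges of weight $1$: an edge labelled $c$ from $o$ to $o'$ and, for each
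$\gamma$, an edge labelled $c_\gamma$ from $o$ to the start of the path of $\gamma$. Here
$u_1,u_2,c,c_\gamma$ are new letters, so each of them labels just one edge. Any other letter labels
at most one edge in each block. Let $Z$ be the set of all labels.

A term over $Z$ \emph{leads} from $v$ to $v'$ if its underlying word can be read along a walk from
$v$ to $v'$, a starred letter meaning that the edge is traversed backwards. The walk is determined
by the term and by either of its ends. The product of the weights of the successive edges is the
\emph{weight} of the term; we write $\wt(p)$ when the walk is understood.

\smallskip
\emph{The semigroup.} Consider sets of triples $(v,\tau,v')$, where $v,v'$ are vertices and
$\tau\in\Tc$, in which different triples have different first and different last components. These
weighted partial bijections form a finite regular $*$-semigroup $\Wc$ under
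\begin{align*}
ab&=\{(v,\tau\tau',v'')\mid (v,\tau,v')\in a,\ (v',\tau',v'')\in b\},\\
a^*&=\{(v',\tau^*,v)\mid(v,\tau,v')\in a\}.
\end{align*}
For $z\in Z$, let $[z]\in\Wc$ be the set of weighted edges labelled $z$. Let $\Bc(\Pi)$ be the
subalgebra generated by all $[z]$. The value $[p]$ of a term $p$ consists of the triples
$(v,\tau,v')$ such that $p$ leads from $v$ to $v'$ with weight $\tau$.

For $a\in\Wc$, the element $[u_1]a[u_1]$ is either empty or equal to $\{(o,(1,\eps,1),o)\}$. Put
$\sg(a)=0$ in the former case and $\sg(a)=\eps$ in the latter. Then
\begin{equation}\label{sg}
\sg(a)=\sg(a^*)=\sg([u_1]a[u_1]).
\end{equation}
For $a,b\in\Bc(\Pi)$, write $a\sim b$ if $\sg(xay)=\sg(xby)$ for all $x,y\in\Bc(\Pi)$. By
\eqref{sg}, this is a congruence, and $\sg$ is constant on its classes. We define
\[
\Ac(\Pi)=\Bc(\Pi)/{\sim}.
\]
All the objects involved are finite, and the tables of $\Ac(\Pi)$ can be computed from $\Pi$.

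\subsection{A condition for violating a matrix identity}\label{violated}

\begin{Prop}\label{bad}
If $\Pi$ is inconsistent, then $\Ac(\Pi)$ violates a $\dag$-identity that holds in $\Mc_n(K)$ for
every admissible field $K$.
\end{Prop}

\begin{proof}
1. Define $\dag$-terms $W_\ell$ in the letters $z_\vi$, $\vi\in\{0,1\}^\ell$, by $W_0(z)=z$ and
\[
W_\ell=W_{\ell-1}\bigl((z_{\vj0})_\vj\bigr)\cdot
\Bigl(W_{\ell-1}\bigl((z_{\vj1})_\vj\bigr)\Bigr)^\dag,
\]
where $\vj$ runs over $\{0,1\}^{\ell-1}$. Evaluate $W_\ell$ in a group, with ${}^\dag$ as
inversion. By induction, the result is the identity element whenever the value of $z_\vi$ is
independent of some coordinate of $\vi$. In a group of order $2$, the result is always the product
of the values of all the $z_\vi$.

\smallskip
2. Number the marked tests by $1,\dots,\ell$. Take $w\in F(H)$ as in the definition of
inconsistency, and write it as a $\dag$-term, with $h^\dag$ for $h^{-1}$. Abbreviate $pp^\dag$ to
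$P(p)$. For each marked test $\gamma$ and each $\vi=(i_1,\dots,i_\ell)\in\{0,1\}^\ell$, put
\begin{gather*}
\alpha_\gamma^0=c_\gamma P(t_\gamma^0)c_\gamma^\dag,\qquad
\alpha_\gamma^1=c_\gamma P(t_\gamma^1)c_\gamma^\dag,\qquad
\beta_\gamma=c_\gamma P(t_\gamma)c_\gamma^\dag,\\
p_\vi=\alpha_1^{i_1}\cdots\alpha_\ell^{i_\ell}\,cwc^\dag\,u_2,\qquad
q_\vi=\alpha_1^{i_1}\cdots\alpha_\ell^{i_\ell}\,cc^\dag\,u_2.
\end{gather*}
List all the terms $\beta_\gamma,p_\vi,q_\vi$ as $l_1,\dots,l_N$, and put
\[
d_0=P(u_1),\qquad d_{j+1}=P(d_jl_1d_jl_2\cdots d_jl_Nd_j),\qquad d=d_n.
\]
The required identity is
\begin{equation}\label{identity}
W_\ell\bigl((z_\vi)_\vi\bigr)=d,\qquad\text{where }z_\vi=(dp_\vi d)(dq_\vi d)^\dag.
\end{equation}

\smallskip
3. Fix an evaluation in $\Mc_n(K)$, and identify terms with their values. The $d_j$ are orthogonal
projectors with $\im d_{j+1}\subseteq\im d_j$, and the sequence becomes constant as soon as two
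neighbours coincide. Hence $d_{n+1}=d_n=d$, and so every $dl_jd$ has the same rank as $d$.
Therefore all $dl_jd$ and all $z_\vi$ lie in a group with identity element $d$ and inversion
${}^\dag$. If $d=0$, there is nothing to prove. Otherwise all $\beta_\gamma$, and hence all
$t_\gamma$, are non-zero.

Suppose that $t_\gamma^0$ and $t_\gamma^1$ have equal ranks for some $\gamma$. Then they have the
same column space, so $\alpha_\gamma^0=\alpha_\gamma^1$ and $z_\vi$ is independent of $i_\gamma$.
If there is no such $\gamma$, then Lemma~\ref{tests} applies. As $w$ is a product of conjugates of
relators and their inverses, we get $w=\lambda I$ for some $\lambda\in K$. Thus
$p_\vi=\lambda q_\vi$ and $z_\vi=\lambda d$ for all $\vi$. In both cases \eqref{identity} holds by
Step~1.

\smallskip
4. Now substitute $[z]\in\Bc(\Pi)$ for each letter $z\in Z$. All the $l_j$ lead from $o$ to $o$,
whence $[d_j]=[u_1]$ for every $j$. The weights of $\alpha_\gamma^0$, $\alpha_\gamma^1$, $cc^\dag$
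and $cwc^\dag$ are $1$, $0$, $1$ and $-1$, respectively. For $a\in\{0,\pm1\}$ we have
\[
(1,1,1)\,a\,(2,1,2)\,(1,1,1)=(1,\theta(2a),1),
\]
and $\theta(2a)=-1$ only for $a=-1$. So $z_\vi$ has weight $(1,-1,1)$ for $\vi=(0,\dots,0)$ and
weight $(1,1,1)$ for all other $\vi$. These two weights form a group of order $2$. By Step~1, the
function $\sg$ equals $-1$ on the left side of \eqref{identity} and $1$ on the right side. Hence
\eqref{identity} fails in $\Ac(\Pi)$.
\end{proof}

\subsection{A condition for satisfying all matrix identities}

Let $m\ge3$. We call $\Pi$ \emph{$m$-sound} if $\sg[p]=\sg[q]$ for every identity $p=q$ of
$\Mc_m(\QQ)$ in letters from $Z$. Identities are preserved by substitutions and by multiplication
on either side. Hence
\[
\text{if $\Pi$ is $m$-sound, then }\Ac(\Pi)\in\var\Mc_m(\QQ).
\]
We deal first with walks and then with their weights.

\begin{Lemma}\label{walks}
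Let $p=q$ be an identity of $\Mc_m(\QQ)$ in letters from $Z$. If $p$ leads from $v$ to $v'$, then
so does $q$.
\end{Lemma}

\begin{proof}
Read the underlying word of $q$ from $v$ for as long as possible, and let $v''$ be the vertex
reached. Give $v''$ the colour $3$, the other vertices of its block the colour $2$, and all
remaining vertices the colour $1$. For each letter, the pairs of colours at the ends of its edges
form a partial bijection of $\{1,2,3\}$. This is clear for a letter labelling just one edge. Any
other letter has at most one edge in the block of $v''$, with colours in $\{2,3\}$, and its
remaining edges give the pair $(1,1)$.

Substitute the matrices of these partial bijections, padded with zeros, for the letters. On such
matrices both unary operations are transposition. The value of $p$ takes the colour of $v$ to the
colour of $v'$, and hence so does the value of $q$. Since $v''$ is the only vertex of colour $3$,
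this is possible only if the whole word has been read and $v''=v'$.
\end{proof}

A term is \emph{$u$-free} if it contains neither $u_1$ nor $u_2$. A \emph{circuit} is a $u$-free
term, possibly empty, that leads from $o$ to $o$. Its weight is $0$, $1$ or $-1$.

\begin{Prop}\label{criterion}
Let $K$ be $\QQ$ or a field of rational functions over $\QQ$ in finitely many indeterminates. Let
$f:\mathrm{M}_m(K)\to\{\pm1\}$ be a function that is invariant under multiplication by non-zero
scalars and equals $1$ on matrices of rank at most $1$. Suppose that $\rho_1,\rho_2$ are
evaluations of $Z\setminus\{u_1,u_2\}$ in $\Mc_m(K)$ such that, for every circuit $s$,
\begin{itemize}
\item[(a)] the $(1,1)$-entries of $\rho_1(s)$ and $\rho_2(s)$ are non-zero;
\item[(b)] $f(\rho_1(s))f(\rho_2(s))=-1$ if and only if $\wt(s)=-1$.
\end{itemize}
Then $\Pi$ is $m$-sound.
\end{Prop}

\begin{proof}
1. Let $\vu_1,\vu_2$ be columns whose $2m$ entries are new indeterminates, and put
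$\rho_i(u_j)=\vu_j\vu_j^T$. For $S\in\mathrm{M}_m(K)$ of rank at least $2$, the bilinear form
$\vu_1^TS\vu_2$ is irreducible in $K[\vu_1,\vu_2]$. Two such forms are associates only if their
matrices are proportional. So there is a homomorphism $\psi:K(\vu_1,\vu_2)^\times\to\{\pm1\}$ that
equals $f(S)$ on each of these forms, and $1$ on constants and on all other irreducible
polynomials. In particular, $\psi$ equals $1$ on every non-zero polynomial involving only one of
$\vu_1,\vu_2$. A bilinear form of rank $1$ is a product of two such polynomials, and so
$\psi(\vu_1^TS\vu_2)=f(S)$ for all $S\ne0$.

For a circuit $s$ and $j,j'\in\{1,2\}$, the polynomials $\vu_j^T\rho_i(s)\vu_{j'}$ are non-zero
by~(a), and
\begin{equation}\label{bracket}
\psi\bigl(\vu_j^T\rho_1(s)\vu_{j'}\bigr)\,\psi\bigl(\vu_j^T\rho_2(s)\vu_{j'}\bigr)
=\theta\bigl(jj'\wt(s)\bigr).
\end{equation}
Indeed, both sides equal $1$ if $j=j'$. If $j\ne j'$, apply (b) to $s$ or to $s^*$.

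\smallskip
2. Let a term $p$ that is not $u$-free lead from $v$ to $v'$. We claim that there are $u$-free
terms $s$ and $s'$, possibly empty, leading to $o$ from $v$ and from $v'$ respectively, indices
$j,j'\in\{1,2\}$ and non-zero scalars $\kappa_1,\kappa_2\in K(\vu_1,\vu_2)$ such that
\begin{equation}\label{shape}
\begin{aligned}
\rho_i(p)&=\kappa_i\,\bigl(\rho_i(s)\vu_j\bigr)\bigl(\rho_i(s')\vu_{j'}\bigr)^T\qquad(i=1,2),\\
\wt(p)&=\bigl(j\wt(s),\ \psi(\kappa_1\kappa_2),\ j'\wt(s')\bigr).
\end{aligned}
\end{equation}
We use induction on $p$. For $p=u_j$, take $s,s'$ empty, $j'=j$ and $\kappa_1=\kappa_2=1$.

Passing from $p$ to $p^*$ interchanges $(s,j)$ and $(s',j')$. So does passing to $p^\dag$, because
\[
(\kappa\,\va\vb^T)^\dag=(\kappa\cdot\va^T\va\cdot\vb^T\vb)^{-1}\,\vb\va^T.
\]
Here $\psi(\kappa_1\kappa_2)$ is unchanged, by \eqref{bracket} for the circuits $s^*s$ and
$(s')^*s'$.

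Multiplying $p$ by a $u$-free term $r$ on the left replaces $s$ by $rs$. Multiplying on the right
replaces $s'$ by $r^*s'$. Finally, multiply $p$ on the right by another term as in \eqref{shape},
whose left-hand data are $(s'',j'')$. The scalars of the two factors are multiplied together and by
$\vu_{j'}^T\rho_i((s')^*s'')\vu_{j''}$. The middle components of the weights are multiplied
together and by $\theta(j'j''\wt(s')\wt(s''))$. These two effects agree by \eqref{bracket}, and the
claim is proved.

\smallskip
3. In \eqref{shape}, the matrix $\rho_i(p)$ is non-zero by (a) for $s^*s$ and $(s')^*s'$, and
$\psi$ takes the value $\psi(\kappa_i)$ on each of its non-zero entries. Thus the pair
$(\rho_1(p),\rho_2(p))$ determines the middle component of $\wt(p)$.

Now let $p=q$ be an identity of $\Mc_m(\QQ)$ in letters from $Z$. If neither side leads from $o$ to
$o$, then $\sg[p]=\sg[q]=0$. Otherwise both sides do, by Lemma~\ref{walks}. Lemma~\ref{generic}
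gives $\rho_i(u_1pu_1)=\rho_i(u_1qu_1)$ for $i=1,2$, and hence $\sg[p]=\sg[q]$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Matrices of size $n$}

\begin{Prop}\label{good}
If $\Pi$ splits, then $\Pi$ is $n$-sound.
\end{Prop}

\begin{proof}
Take $\pi_1,\pi_2,\varphi$ as in \eqref{split}, and take $Q_g$ and $\omega$ from
Lemma~\ref{free}. Enlarge $Q_g$ to an $n\times n$-matrix by an identity block, and $C$ to an
$n\times2$-matrix by zero rows. Let $E=C(0)$, the matrix with columns $\ve_1,\ve_2$. For $i=1,2$,
define an evaluation over $\QQ(t_0,t_1,t_2)$ by
\begin{gather*}
\rho_i(y)=Q_{\pi_i(y)}\quad(y\in Y),\qquad
\rho_i(x_\zeta)=I-\frac{\zeta\zeta^T}{\zeta^T\zeta},\\
\rho_i(c)=EC^T,\qquad\rho_i(c_\gamma)=\ve_1\xi_n^T+\ve_2\xi_j^T,
\end{gather*}
where $\xi_1,\dots,\xi_n$ is the basis of $\gamma$ and $x_{\xi_j}$ is its marked letter. To apply
Proposition~\ref{criterion}, we describe the values of all $u$-free terms that can be read in the
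graph. We calculate over the larger field $\LL$ of Subsection~\ref{rotations}.

\smallskip
1. We choose an orthonormal basis at each vertex. Let $O_\gamma$ be a real orthogonal matrix whose
columns are the normalized vectors of the basis of $\gamma$, with $\xi_n$ first and $\xi_j$ second.
For a vertex $v$ on the path of $\gamma$, let $r_v$ be the product of the letters of $Y$ that
precede $v$ on this path, and put $O_{i,v}=\rho_i(r_v)^TO_\gamma$. Put $O_{i,o}=O_{i,o'}=I$. If a
$u$-free term $s$ leads from $v$ to $v'$, its \emph{local matrices} are
\[
S_i=O_{i,v}^T\,\rho_i(s)\,O_{i,v'}\qquad(i=1,2).
\]
All $O_{i,v}$ are orthogonal, so passing to local matrices commutes with multiplication,
${}^*$ and ${}^\dag$. For a circuit, $S_i=\rho_i(s)$.

On a path, an edge labelled by a letter of $Y$ has the local matrix $I$. At the ends of an edge
labelled $x_\zeta$, the word $r_v$ is empty or a relator, so $O_{i,v}=O_\gamma$. The local matrix of
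this edge is therefore $I$ with one diagonal entry replaced by $0$. This entry is the second one
for the marked edge, and is neither the first nor the second one for an unmarked edge. The local
matrix of $c_\gamma$ is $\diag(|\xi_n|,|\xi_j|,0,\dots,0)$.

\smallskip
2. Call a matrix \emph{standard} if it is real and diagonal, with non-negative entries and a
positive $(1,1)$-entry. Let $\Gc$ be the group of all $2\times2$-matrices $B$ over $\Oc$ such that
$B(0)$ is diagonal with positive diagonal entries. A \emph{frame} is a pair $L=(L_1,L_2)$ of
$n\times2$-matrices together with a sign $\eps(L)$, chosen as follows. At a vertex other than $o'$,
the only frame is $(E,E)$, with sign $1$. At $o'$, each $h\in F(H)$ gives the frame
$(Q_{\pi_1(h)}C,Q_{\pi_2(h)}C)$, with sign $\chi(h)$.

If $L$ and $M$ are frames at the same vertex, then
\begin{equation}\label{frames}
L_i^TM_i\in\Gc\quad\text{and}\quad
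\omega\bigl(\det L_1^TM_1\cdot\det L_2^TM_2\bigr)=\eps(L)\eps(M).
\end{equation}
Away from $o'$ this is obvious. If the frames come from $h,h'\in F(H)$, then
$L_i^TM_i=C^TQ_{\pi_i(h^{-1}h')}C$, and \eqref{frames} follows from Lemma~\ref{free} and
\eqref{split}.

\smallskip
3. Let a $u$-free term $s$ lead from $v$ to $v'$. We claim the following.
\begin{itemize}
\item[(A)] If the walk stays at $o'$, then there is $h\in F(H)$ such that $\wt(s)=\chi(h)$ and
$S_i=Q_{\pi_i(h)}$ for $i=1,2$.
\item[(B)] If the walk avoids $o'$, then $\wt(s)\in\{0,1\}$, each $S_i$ is standard, and its
$(2,2)$-entry vanishes exactly when $\wt(s)=0$.
\item[(C)] If the walk uses the edge $c$ and $\wt(s)\ne0$, then there are frames $L$ at $v$ and $M$
at $v'$ and matrices $B_1,B_2\in\Gc$ such that
\[
S_i=L_iB_iM_i^T,\qquad\wt(s)=\eps(L)\,\eps(M)\,\omega(\det B_1\cdot\det B_2).
\]
\item[(D)] If the walk uses the edge $c$ and $\wt(s)=0$, then each $S_i$ is a matrix of rank $1$
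over $\Oc$, and $S_i(0)$ is standard.
\end{itemize}
Each of the four descriptions implies that $S_i$ is a matrix over $\Oc$ and $S_i(0)$ is standard.

We use induction on $s$. For single letters, the claim follows from Step~1 and the definition of
$\rho_i$. The operation ${}^*$ preserves all four descriptions, and ${}^\dag$ clearly preserves (A)
and (B). It preserves (C) by \eqref{frames} and the formula
\[
(L_iB_iM_i^T)^\dag=M_i\,(M_i^TM_i)^{-1}B_i^{-1}(L_i^TL_i)^{-1}\,L_i^T.
\]
It preserves (D) because there $S_i^\dag=S_i^T/\tr(S_iS_i^T)$, and the denominator is positive at
the origin.

Consider a product of two terms. If neither factor uses $c$, then both are of type (A) or both are
of type (B), and the claim is clear. If one factor is of type (D), then the local matrices of the
product have rank at most $1$. Their values at the origin are standard, hence non-zero, and so (D)
holds. Otherwise one factor is of type (C). Applying ${}^*$ if necessary, we may assume that it is
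the second one. There are three possibilities for the first factor.

A factor of type (A) changes the left frame of the second factor and multiplies its sign by
$\chi(h)$, as required.

Let the first factor be of type (B), with a local matrix $D$. The left frame of the second factor
is $(E,E)$, and $DE=ED'$, where $D'$ is the upper left $2\times2$-block of $D$. If the first factor
has weight $1$, then $D'\in\Gc$ and $\omega(\det D')=1$, so (C) holds for the product. If it has
weight $0$, then $D'$ has rank $1$, and (D) holds.

If the first factor is of type (C), then (C) holds for the product by \eqref{frames}, applied to
the two frames that meet in the middle.

\smallskip
4. Let $f(S)$ be the value of $\omega$ on the upper left $2\times2$-minor of $S$ if this minor is
non-zero, and $1$ otherwise. Multiplying $S$ by a scalar multiplies the minor by a square, so $f$
is as required in Proposition~\ref{criterion}. Condition~(a) holds because $S_i(0)$ is standard. A
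circuit is of type (B), (C) or (D). For types (B) and (D), we have $f(S_1)=f(S_2)=1$ and
$\wt(s)\ne-1$. For type (C), we have $S_i=EB_iE^T$ and $f(S_1)f(S_2)=\wt(s)$. Thus (b) holds too.
\end{proof}

\subsection{Matrices of size $n+1$}

With one more dimension, no assumption on $\Pi$ is needed.

\begin{Prop}\label{larger}
Every signed presentation is $(n+1)$-sound.
\end{Prop}

\begin{proof}
Regard $\QQ^n$ as the span of $\ve_1,\dots,\ve_n$ in $\QQ^{n+1}$. Define $\rho_1(x_\zeta)$ and
$\rho_1(c_\gamma)$ by the formulas of the preceding proof, and put
\[
\rho_1(c)=\ve_1\ve_1^T+\ve_2\ve_{n+1}^T,\qquad\rho_1(h)=\diag(1,\dots,1,\chi(h))\quad(h\in H),
\]
and $\rho_1(y)=I$ for $y\in Y\setminus H$. Form local matrices using $I$ at $o$, the matrix
$O_\gamma\oplus1$ at all vertices of the path of $\gamma$, and the permutation matrix interchanging
$\ve_2$ and $\ve_{n+1}$ at $o'$. Every edge other than $u_1,u_2$ then has a real diagonal local
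matrix, whose $(1,1)$-entry is positive and whose $(2,2)$-entry has sign $0$, $1$ or $-1$ equal to
the weight of the edge. These properties pass to all $u$-free terms.

Let $\rho_2$ send all letters to $I$. Put $f(S)=-1$ if the upper left $2\times2$-minor of $S$ is
negative, and $f(S)=1$ otherwise. Then Proposition~\ref{criterion} applies with $K=\QQ$.
\end{proof}

\subsection{Identities in a bounded number of variables}

Suppose that exactly one letter $a_0\in H$ has $\chi(a_0)=-1$, and let $k\ge1$. Form a signed
presentation $\Pi^{(k)}$ by adding new generators $a_1,\dots,a_{2k+2}$ and the relators
$a_0a_1,\,a_1a_2,\dots,a_{2k+1}a_{2k+2}$, and by replacing $a_0$ in $H$ with $a_{2k+2}$, again with
sign $-1$. The group is unchanged, and $a_{2k+2}=a_0$ in it. So $\Pi^{(k)}$ is inconsistent if
$\Pi$ is, and splits if $\Pi$ does.

\begin{Prop}\label{few}
The algebra $\Ac(\Pi^{(k)})$ satisfies every identity of $\Mc_n(\QQ)$ in at most $k$ variables.
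\end{Prop}

\begin{proof}
Let $\Bc=\Bc(\Pi^{(k)})$. Take $b_1,\dots,b_k\in\Bc$ and represent them by words in letters and
starred letters. If $b_l$ contains at least two triples, then its word contains none of
$u_1,u_2,c,c_\gamma$ and can be read from a vertex other than $o'$. It can therefore be read inside
one path, and so it involves at most two of the letters $a_1,\dots,a_{2k+1}$. Hence one of these
letters, say $a_j$, occurs in none of the words of such elements $b_l$.

Obtain $\Pi'$ from $\Pi^{(k)}$ by adding a generator $a_j'$ and replacing the relator $a_ja_{j+1}$
by $a_j'a_{j+1}$. Then $\Pi'$ splits. Indeed, let $F$ be freely generated by $g$, and let $\pi_1$
send $a_j',a_{j+1},\dots,a_{2k+2}$ alternately to $g$ and $g^{-1}$ and all other generators to $1$.
Take $\pi_2$ trivial and $\varphi(g^l)=(-1)^l$. By Proposition~\ref{good}, $\Pi'$ is $n$-sound.

The graph of $\Pi'$ arises from that of $\Pi^{(k)}$ by changing some labels $a_j$ to $a_j'$. Thus
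$\Bc$ and $\Bc'=\Bc(\Pi')$ lie in the same semigroup $\Wc$, with the same function $\sg$. Every
element of $\Bc$ with at most one triple belongs to $\Bc'$. For the empty element $[cc]$ this is
clear. For an element with one triple, relabel its word along its unique walk; any walk for the new
word is also a walk for the old one, so the value is unchanged. By the choice of $j$, all of
$b_1,\dots,b_k$ now belong to $\Bc'$. So do $[u_1]x$ and $y[u_1]$ for all $x,y\in\Bc$.

Let $p=q$ be an identity of $\Mc_n(\QQ)$ in $k$ variables. Soundness of $\Pi'$ and \eqref{sg} give
\[
\sg\bigl(x\,p(b_1,\dots,b_k)\,y\bigr)=\sg\bigl(x\,q(b_1,\dots,b_k)\,y\bigr)
\]
for all $x,y\in\Bc$. This means that $p(b_1,\dots,b_k)\sim q(b_1,\dots,b_k)$.
\end{proof}

\subsection{Undecidability}

By the Novikov-Boone theorem, there is a finitely presented group
$\Gamma_0=\langle X_0\mid R_0\rangle$ with unsolvable word problem. We fix such a group. We also
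need two facts about an HNN extension: the base group embeds in it, and each of its elements of
finite order is conjugate to an element of the base group. For all three results, see
\cite[Chapter~IV]{LS}.

\begin{Lemma}\label{reduction}
From a group word $w$ over $X_0$ one can compute a signed presentation $\Pi_w$, with exactly one
letter of sign $-1$, that is inconsistent if $w=1$ in $\Gamma_0$ and splits otherwise.
\end{Lemma}

\begin{proof}
Let $X=X_0\cup\{s,t,J\}$ and $b=w^{-1}s^{-1}ws$. Let $\Gamma=\langle X\mid R_1\rangle$, where $R_1$
consists of $R_0$ and relators expressing
\[
J^2=1,\qquad Jx=xJ\quad(x\in X),\qquad t^{-1}bt=bJ.
\]
Let $F$ be the free group on $X$. To the usual finite presentation of $F\times F$, add a set $H$ of
generators, with relations saying that
\[
h_x=(x,x)\quad(x\in X),\qquad h_r'=(1,r)\quad(r\in R_1),\qquad a_0=(1,J).
\]
Put $\chi(a_0)=-1$, and let $\chi$ equal $1$ on the other letters of $H$.

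To bring the relators into the required form, treat each occurrence of $y^{\pm1}$ in each of them
as follows. Add new generators $z,z'$ and relators $yz'$, $z'z$, and replace the occurrence by $z$
if the exponent is $1$ and by $z'$ if it is $-1$. The group is still $F\times F$. This defines
$\Pi_w$.

Suppose that $w=1$ in $\Gamma_0$. Then $b=1$ and $J=1$ in $\Gamma$. So in $F$ we have
$J=\prod_l g_l^{-1}r_l^{\pm1}g_l$ with $r_l\in R_1$, and
\[
(1,J)=\prod_l(g_l,g_l)^{-1}(1,r_l)^{\pm1}(g_l,g_l).
\]
Thus $a_0$ equals a word in the other letters of $H$, and $\Pi_w$ is inconsistent.

Suppose that $w\ne1$ in $\Gamma_0$. Then $b$ has infinite order in the free product
$\Gamma_0*\langle s\rangle$. Hence $\Gamma$ is the HNN extension of
$(\Gamma_0*\langle s\rangle)\times\langle J\mid J^2\rangle$ along the automorphism $b\mapsto bJ$,
$J\mapsto J$ of the subgroup $\langle b\rangle\times\langle J\rangle$. It follows that $J$ is a
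central element of order $2$ in $\Gamma$. It is not a square: a square root would have finite
order, so some conjugate of it would be a square root of $J$ in the base group, and there is none.

Multiplication by $J$ therefore permutes the sets $\{g,g^{-1}\}$, $g\in\Gamma$, in cycles of length
$2$. So we can choose an even function $\varphi:\Gamma\to\{\pm1\}$ with $\varphi(gJ)=-\varphi(g)$
for all $g$. Regard it as a function on $F$, and let $\pi_1,\pi_2$ be the projections of
$F\times F$. For $h\in F(H)$, the images of $\pi_1(h)$ and $\pi_2(h)$ in $\Gamma$ coincide if
$\chi(h)=1$ and differ by the factor $J$ if $\chi(h)=-1$. This gives \eqref{split}.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{main}
Let $n\ge3$ and $k\ge1$. From a group word $w$ over $X_0$ one can compute a finite regular
$*$-semigroup $\Ac_w$ with the following properties.
\begin{enumerate}
\item If $w\ne1$ in $\Gamma_0$, then $\Ac_w\in\var\Mc_n(\QQ)$.
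\item If $w=1$ in $\Gamma_0$, then $\Ac_w$ violates a $\dag$-identity that holds in $\Mc_n(K)$ for
every admissible field $K$.
\item In both cases, $\Ac_w$ belongs to $\var\Mc_{n+1}(\QQ)$ and satisfies all identities of
$\Mc_n(\QQ)$ in at most $k$ variables.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $\Ac_w=\Ac(\Pi_w^{(k)})$, with $\Pi_w$ from Lemma~\ref{reduction}. Then (1) follows from
Proposition~\ref{good}, (2) from Proposition~\ref{bad}, and (3) from Propositions~\ref{larger}
and~\ref{few}.
\end{proof}

Let $K$ be admissible, and let $\Sigma$ be the set of all identities, or of all $\dag$-identities,
of $\Mc_n(K)$. Since $\Sigma$ holds in $\Mc_n(\QQ)$, the algebra $\Ac_w$ satisfies $\Sigma$ if and
only if $w\ne1$ in $\Gamma_0$. Together with (3), this proves the theorem stated in the
introduction. The same argument applies to every set of identities of $\Mc_n(\QQ)$ that contains
all $\dag$-identities of $\Mc_n(K)$.

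\begin{Cor}
Let $\Sigma$ be the set of all identities, or of all $\dag$-identities, of $\Mc_n(K)$, where
$n\ge3$ and $K$ is admissible.
\begin{enumerate}
\item The finite models of $\Sigma$ are not recursively enumerable. In particular, no sentence of
first-order or second-order logic defines them among finite algebras.
\item For no $k$ does $\Sigma$ follow from its identities in at most $k$ variables together with
the identities of $\Mc_{n+1}(\QQ)$. In particular, $\Sigma$ has no finite basis.
\item Let $K$ be $\RR$, or $\CC$ with complex conjugation. There is no computable function $\beta$
such that every algebra with $N$ elements that violates $\Sigma$ violates an identity from $\Sigma$
of length at most $\beta(N)$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) The words equal to $1$ in $\Gamma_0$ are recursively enumerable, so the remaining words are
not. On the other hand, a fixed sentence can be checked in a finite algebra by exhaustive search.

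(2) Take $\Ac_w$ for any word $w$ equal to $1$ in $\Gamma_0$.

(3) The operation ${}^\dag$ is defined by polynomial equations in the real and imaginary parts of
the entries. Since the first-order theory of $\RR$ is decidable~\cite{Tar}, so is the set $\Sigma$.
Given $\beta$, we could list the identities from $\Sigma$ of length at most $\beta(N)$, up to
renaming of variables, and check them in any algebra with $N$ elements. This contradicts~(1).
\end{proof}

The assumption $n\ge3$ is essential for our method. A test needs two successive drops of rank that
do not end in the zero matrix, and Lemma~\ref{rigid} is false in the plane. For $n=2$, the
identities have no finite basis by~\cite{ADV}, but we have not been able to answer the following
question.

\begin{Problem}
Is it decidable whether a finite algebra satisfies all identities, or all $\dag$-identities, of
$\Mc_2(\CC)$?
\end{Problem}

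\end{document}
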